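\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Det}{Det}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ab}{{\alpha\beta}}
\newcommand{\bc}{{\beta\gamma}}
\newcommand{\ac}{{\alpha\gamma}}
\newcommand{\abc}{{\alpha\beta\gamma}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[The FMS anomaly and matrix coefficients]{The Faddeev--Mickelsson--Shatashvili anomaly \\ and matrix coefficients}
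\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hekmati, Murray, Stevenson and Vozzo proved that the Faddeev--Mickelsson--Shatashvili gerbe is stably isomorphic to the evaluation of a lifting bundle gerbe for an abelian extension of the gauge group. We give a short proof by regarding the determinant bundle as carrying an inner product with values in the first gerbe. Matrix coefficients for this inner product are multiplicative, and so the two gerbes have the same Dixmier--Douady cocycle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When chiral fermions are quantised in an external gauge field, the gauge group $\cG$ acts on their Fock spaces only up to phases, and the phases depend on the field. This is the Faddeev--Mickelsson--Shatashvili (FMS) anomaly \cite{Fad, FS, Mic}. It can be recorded on the space $\cA$ of connections, as an extension $\widehat\cG$ of $\cG$ by $\Map(\cA, U(1))$ acting on a determinant bundle $\Det$. It can also be recorded on $\cA/\cG$, as a bundle gerbe $\cF/\cG$ built from eigenspaces of the Dirac operator \cite{CM, CMM}.

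Hekmati, Murray, Stevenson and Vozzo \cite{HMSV} connected the two descriptions. They associated to the extension a lifting bundle gerbe $\cL$, turned it into a $U(1)$-bundle gerbe $\ev_*(\cL)$ by evaluating functions on $\cA$, and proved that $\ev_*(\cL)$ is stably isomorphic to $\cF/\cG$ \cite[Theorem 4.1]{HMSV}. Their proof pulls both gerbes back to a third object space, twists one by a trivial gerbe, constructs and checks an isomorphism between the results, and transfers the Dixmier--Douady classes back using invariance under change of object space. Related accounts of the anomaly use central extensions of groupoids \cite{Tah} or smooth 2-groups \cite{BMS}, but we know of no simpler proof of this theorem in the literature.

The purpose of this note is to replace these steps by one identity. Two points $d, d'$ of $\Det$ over the same connection have an `inner product' $\pair{d}{d'} \in \cF/\cG$. The group $\widehat\cG$ preserves it, and so its matrix coefficients satisfy
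$$
\pair{d\hat g}{d'}\,\pair{d'\hat h}{d''} = \pair{d\hat g\hat h}{d''}.
$$
Taking matrix coefficients in the equation that defines the cocycle of $\cL$ then gives the equation that defines the cocycle of $\cF/\cG$. No auxiliary gerbe or map between gerbes has to be constructed.

The idea of comparing the two gerbes through the action of $\widehat\cG$ on $\Det$ belongs to \cite{HMSV}. The pairing is modelled on the inner products of Morita theory \cite{Rie} and their groupoid counterparts \cite{MRW}, and measuring an obstruction by lifting transition functions is classical \cite{DD}. Our contribution is the shorter argument obtained by combining them.

Sections \ref{S:FMS} and \ref{S:lifting} recall the definitions needed to state the theorem, and Section \ref{S:proof} proves it. In Section \ref{S:complements}, on which the proof does not depend, we recover the application to the lifting problem and write down the stable isomorphism explicitly.

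\section{The Faddeev--Mickelsson--Shatashvili gerbe}\label{S:FMS}

\subsection{Bundle gerbes}\label{SS:gerbes}

All maps are smooth, and we identify a Hermitian line bundle with its $U(1)$-bundle of unit vectors. A \emph{bundle gerbe} $(P,Y)$ over $M$ consists of a surjective submersion $Y \to M$ and a $U(1)$-bundle $P$ over $Y^{[2]} = Y\times_M Y$ with an associative product $P_{(y_1,y_2)} \otimes P_{(y_2,y_3)} \to P_{(y_1,y_3)}$ \cite{Mur}. For example, a $U(1)$-bundle $R \to Y$ gives a bundle gerbe $\delta(R)$ with fibres $R_{y_1}^* \otimes R_{y_2}$ and product
$$
(r_1^*\otimes r_2)(r_2^*\otimes r_3) = r_1^*\otimes r_3 .
$$
Here $r^*$ is the element dual to $r$, so $(rz)^* = r^*z^{-1}$ for $z \in U(1)$. A bundle gerbe isomorphic to some $\delta(R)$ is \emph{trivial}, and $(P,Y)$ is \emph{stably isomorphic} to $(Q,X)$ when $(P\otimes Q^*, Y\times_M X)$ is trivial.

On a sufficiently fine open cover $\{U_\alpha\}$ of $M$, take sections $y_\alpha \colon U_\alpha \to Y$ and sections $\sigma_\ab$ of $P$ over $(y_\alpha,y_\beta)$. The equation
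\begin{equation}\label{E:DD}
\sigma_\ab\,\sigma_\bc = \sigma_\ac\, c_\abc
\end{equation}
defines a \emph{Dixmier--Douady cocycle} $c_\abc$. Its class in $H^2(M,U(1)) \simeq H^3(M,\ZZ)$ does not depend on the choices, where $U(1)$ stands for the sheaf of circle-valued functions. As in \cite{HMSV}, we use the standard fact that two bundle gerbes are stably isomorphic if and only if their classes agree \cite{MS}. Section \ref{SS:explicit} shows how to do without it.

\subsection{The FMS gerbe and the determinant bundle}

The setting is that of \cite{HMSV}. Let $\cA$ be the affine space of connections on a principal bundle over a compact odd-dimensional Riemannian spin manifold, and let $D_A$ be the Dirac operator coupled to $A \in \cA$. The gauge group $\cG$ acts on the right by $A \mapsto A^g$. As usual we take based gauge transformations, so that $\cA \to M = \cA/\cG$ is a principal bundle. The manifold $M$ has smooth partitions of unity \cite[Section 3]{CMM}.

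Put $\cA_0 = \{(A,s) \in \cA\times\RR : s \notin \operatorname{spec} D_A\}$. For $s\le t$ outside the spectrum, let $\cF_{(A,s,t)}$ be the top exterior power of the spectral subspace of $D_A$ for the interval $(s,t)$, and let $\cF_{(A,t,s)}$ be its dual. Exterior multiplication makes $(\cF,\cA_0)$ a bundle gerbe over $\cA$ on which $\cG$ acts. The quotient $(\cF/\cG,\cA_0/\cG)$ is the \emph{FMS bundle gerbe} over $M$.

Over the contractible space $\cA$ there is a trivialisation, that is, a $U(1)$-bundle $\Det \to \cA_0$ with an isomorphism of bundle gerbes $\theta \colon \delta(\Det) \to \cF$ \cite{CM, CMM}. Any choice will do. By definition, an element $\hat g$ of $\widehat\cG$ is a gauge transformation $g$ together with a bundle automorphism $d \mapsto d\hat g$ of $\Det$ which covers $(A,s) \mapsto (A^g,s)$ and preserves the trivialisation:
\begin{equation}\label{E:preserve}
\theta\big((d\hat g)^*\otimes d'\hat g\big) = \theta(d^*\otimes d')\, g .
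\end{equation}
This group acts on the right of $\Det$ and forms an extension with local sections,
$$
1 \to \Map(\cA,U(1)) \to \widehat\cG \to \cG \to 1 .
$$
We label the kernel so that a function $f$ acts by
\begin{equation}\label{E:kernel}
d\cdot f = d\, f(A)^{-1}, \qquad d \in \Det_{(A,s)}.
\end{equation}
Remark \ref{R:sign} checks this convention against \cite{HMSV}.

\section{The lifting bundle gerbe}\label{S:lifting}

By \eqref{E:kernel}, conjugation in $\widehat\cG$ is given by $(\hat g f\hat g^{-1})(A) = f(A^g)$. The associated bundle of groups $\bA = \cA\times_\cG \Map(\cA,U(1))$, in which $[A^g,f] = [A,\hat g f\hat g^{-1}]$, therefore has an evaluation homomorphism
$$
\ev \colon \bA \to M\times U(1), \qquad [A,f] \mapsto ([A], f(A)).
$$

The \emph{lifting bundle gerbe} $(\cL,\cA)$ has $\bA$ in place of $U(1)$ as its structure group. Its fibre over $(A,A^g)$ is the set of lifts $\hat g$ of $g$, on which $[A^g,f]$ acts by $\hat g \mapsto \hat g f$, and its product is that of $\widehat\cG$. Changing the structure group along $\ev$ gives the $U(1)$-bundle gerbe $(\ev_*(\cL),\cA)$. Its fibre over $(A,A^g)$ consists of classes $[\hat g,z]$ with $z\in U(1)$, the circle acts on $z$, and the relation and product are
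\begin{equation}\label{E:evL}
[\hat g f, z] = [\hat g, f(A^g)z], \qquad [\hat g,z]\,[\hat h,w] = [\hat g\hat h, zw].
\end{equation}

\begin{remark}\label{R:sign}
If $m_u \in \widehat\cG$ multiplies $\Det$ by the function $u$, then the relation in \eqref{E:evL} reads $[\hat g,z] = [m_u\hat g, u(A)z]$. This is the relation used for $\ev_*(\cL)$ in the proof of \cite[Theorem 4.1]{HMSV}, and for the caloron bundle gerbe in \cite[Section 5.1]{HMSV}, so the theorem below applies to both. Omitting the inverse in \eqref{E:kernel} would give the dual gerbe.
\end{remark}

\section{The lifting bundle gerbe and the FMS gerbe}\label{S:proof}

For $d \in \Det_{(A,s)}$ and $d' \in \Det_{(A,t)}$, let
$$
\pair{d}{d'} \in (\cF/\cG)_{([A,s],[A,t])}
$$
be the $\cG$-orbit of $\theta(d^*\otimes d')$. Since $\theta$ is $U(1)$-equivariant, \eqref{E:kernel} gives
\begin{equation}\label{E:scalar}
\pair{d\cdot f}{d'} = \pair{d}{d'}\, f(A).
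\end{equation}
The pairing is $\widehat\cG$-invariant by \eqref{E:preserve}, and $\theta$ preserves products. Using these two facts in turn, we have
\begin{equation}\label{E:mult}
\pair{d\hat g}{d'}\,\pair{d'\hat h}{d''}
= \pair{d\hat g\hat h}{d'\hat h}\,\pair{d'\hat h}{d''}
= \pair{d\hat g\hat h}{d''}
\end{equation}
for all $d, d', d'' \in \Det$ and $\hat g, \hat h \in \widehat\cG$ for which the left side is defined.

\begin{theorem}[{\cite[Theorem 4.1]{HMSV}}]\label{T:main}
There is a stable isomorphism between $(\ev_*(\cL),\cA)$ and $(\cF/\cG,\cA_0/\cG)$.
\end{theorem}

\begin{proof}
Choose local sections $d_\alpha \colon U_\alpha \to \Det$ of the composite $\Det \to \cA_0 \to \cA \to M$, and let $(A_\alpha,s_\alpha)$ be their images in $\cA_0$. Write $A_\beta = A_\alpha^{g_\ab}$ and, refining the cover if necessary, lift each $g_\ab$ to a map $\hat g_\ab$ into $\widehat\cG$. Then
\begin{equation}\label{E:lift}
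\hat g_\ab\,\hat g_\bc = \hat g_\ac\, f_\abc
\end{equation}
with $f_\abc$ taking values in $\Map(\cA,U(1))$. By \eqref{E:evL}, the sections $[\hat g_\ab,1]$ of $\ev_*(\cL)$ have Dixmier--Douady cocycle $f_\abc(A_\gamma)$.

The point $d_\alpha\hat g_\ab$ lies over $(A_\beta,s_\alpha)$, so $\sigma_\ab = \pair{d_\alpha\hat g_\ab}{d_\beta}$ is a section of $\cF/\cG$ over $([A_\alpha,s_\alpha],[A_\beta,s_\beta])$. By \eqref{E:mult}, \eqref{E:lift} and \eqref{E:scalar},
$$
\sigma_\ab\,\sigma_\bc
= \pair{d_\alpha\hat g_\ab\hat g_\bc}{d_\gamma}
= \pair{d_\alpha\hat g_\ac\cdot f_\abc}{d_\gamma}
= \sigma_\ac\, f_\abc(A_\gamma).
$$
The two bundle gerbes thus have the same Dixmier--Douady cocycle.
\end{proof}

\section{Complements}\label{S:complements}

\subsection{Relation to the lifting problem}

Applying \eqref{E:DD} to the sections $\hat g_\ab$ of $\cL$ gives the cocycle $[A_\gamma,f_\abc]$, which represents the Dixmier--Douady class of $\cL$ in $H^2(M,\bA)$. The following statements, also due to \cite{HMSV}, were the motivation for Theorem \ref{T:main}.

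\begin{proposition}
The map $\ev_* \colon H^2(M,\bA) \to H^2(M,U(1))$ is an isomorphism taking the class of $\cL$ to the class of $\cF/\cG$. These classes vanish exactly when $\cA\to M$ admits a lift to a principal $\widehat\cG$-bundle.
\end{proposition}

\begin{proof}
The constant functions split $\ev$, so $\bA = U(1)\times\bK$, where $\bK$ consists of the $[A,f]$ with $f(A)=1$. As $\cA$ is affine, such an $f$ has a unique logarithm vanishing at $A$, obtained by integrating its logarithmic derivative along segments from $A$. This makes $\bK$ a real vector bundle. Its sheaf of sections has no higher cohomology, by partitions of unity, so $\ev_*$ is an isomorphism. It sends $[A_\gamma,f_\abc]$ to $f_\abc(A_\gamma)$, which we have shown to be a cocycle of $\cF/\cG$.

Any other lifts of the $g_\ab$ have the form $\hat g_\ab u_\ab$ with $u_\ab$ valued in $\Map(\cA,U(1))$, and using them multiplies $[A_\gamma,f_\abc]$ by the coboundary of $[A_\beta,u_\ab]$. Hence the class vanishes exactly when, on some refinement of the cover, the lifts can be chosen with $\hat g_\ab\hat g_\bc = \hat g_\ac$. Such lifts are precisely the transition functions of a $\widehat\cG$-bundle lifting $\cA \to M$.
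\end{proof}

\subsection{An explicit stable isomorphism}\label{SS:explicit}

Identities \eqref{E:scalar} and \eqref{E:mult} also give the trivialisation required by the definition of stable isomorphism. The spectrum of $D_A$ is gauge invariant, so $\cA\times_M(\cA_0/\cG) = \cA_0$. Let $\delta_M$ denote the operation $\delta$ for the submersion $\cA_0\to M$. Over $((A,s),(A^g,t))$ define
$$
\ev_*(\cL)\otimes\delta_M(\Det) \to \cF/\cG, \qquad
[\hat g,z]\otimes d^*\otimes d' \mapsto \pair{d\hat g}{d'}\, z .
$$
This respects the relation in \eqref{E:evL} by \eqref{E:scalar}, is $U(1)$-equivariant in each of the three factors, and preserves products by \eqref{E:mult}. It is smooth because $\hat g$ can be chosen locally as a smooth function of $g$. It is therefore an isomorphism of bundle gerbes, and
$$
\ev_*(\cL)\otimes(\cF/\cG)^* \simeq \delta_M(\Det^*).
$$
Up to moving tensor factors from one side to the other, this is the map $\varphi$ of \cite{HMSV}. In particular the two identities imply Theorem \ref{T:main} even without the classification of bundle gerbes.

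\end{document}
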